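\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newcommand{\DD}{\mathcal{D}}

\title{Shape-Wilf-Ordering on Permutations of Length 3 via Dyck Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stankova proved that $|S_Y(213)|\leq |S_Y(123)|\leq |S_Y(312)|$ for every Young diagram $Y$, where $S_Y(\tau)$ is the set of $\tau$-avoiding transversals of $Y$. We give a short, self-contained proof by comparing each of the three sets with the Dyck paths below the border of $Y$. For $(123)$, the transversals and the paths are generated by the same insertion rule. For $(213)$, counting left-to-right minima gives an injection into the paths. For $(312)$, fixing the left-to-right maxima gives an injection in the opposite direction. We use no shape-Wilf-equivalences, tableaux or growth diagrams. The same maps also determine the diagrams on which each inequality is strict.
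\end{abstract}

\maketitle

\section{Introduction}

We begin with the definitions, for which we keep the conventions of \cite{St}. A Young diagram $Y$ is left-justified with its longest row on top. Columns are numbered from the left and rows {\it from the bottom}, so the row lengths satisfy $\lambda_1\leq\lambda_2\leq\cdots\leq\lambda_n$.

\begin{defn}{\rm
A {\it transversal} of $Y$ is a placement of dots in $Y$, exactly one in each row and each column. We write it as a permutation $T=(t_1,\ldots,t_n)$, where $t_k$ is the row of the dot in column $k$. A subsequence of $T$ {\it lands} in $Y$ if the column of its last entry meets the row of its smallest entry inside $Y$. We say that $T$ {\it avoids} a pattern $\tau$ if no subsequence order-isomorphic to $\tau$ lands in $Y$. The sets of all transversals and of all $\tau$-avoiding transversals are denoted by $S_Y$ and $S_Y(\tau)$.}
\end{defn}

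If $S_Y\neq\emptyset$, then $\lambda_n=n$ and $\lambda_i\geq i$ for all $i$. Such diagrams are called {\it proper}, of {\it size} $n$. On all other diagrams our sets are empty, so from now on $Y$ is proper. The purpose of this paper is to give a simpler proof of the following theorem of Stankova \cite{St}.

\begin{thm}[Main Theorem]\label{main}
For every Young diagram $Y$,
\[|S_Y(213)|\leq |S_Y(123)|\leq |S_Y(312)|.\]
\end{thm}

In \cite{St} this theorem is used to order infinitely many triples of longer patterns. The first of them recovers B\'ona's comparison of $(1342)$, $(1234)$ and $(1324)$.

Stankova's proof of the first inequality develops a decomposition theory for transversals and then analyzes a recursively defined sequence of $(123)\to(213)$ moves. Another proof is due to Jel\'{\i}nek \cite{Je}. It rests on an isomorphism between the generating trees of two classes of matchings, one of which is defined by an infinite family of forbidden configurations. For the second inequality, Stankova compares $(312)$ with $(321)$ and quotes the equality $|S_Y(123)|=|S_Y(321)|$. That equality is a theorem in its own right. It has been proved by iterated transformations \cite{BW,BWX}, by tableaux and growth diagrams \cite{CDDSY,Kr2}, and recently by Gr\"obner degenerations \cite{Kh}.

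Our proof needs none of these results. We compare all three patterns directly with one set of lattice paths.

\begin{defn}{\rm
A {\it Dyck path} of size $n$ is a word with $n$ up-steps $U$ and $n$ down-steps $D$ whose {\it height} (the number of $U$'s minus the number of $D$'s read so far) is never negative. The {\it border} of $Y$ is the Dyck path
\[B_Y=U^{\lambda_1}D\,U^{\lambda_2-\lambda_1}D\cdots U^{\lambda_n-\lambda_{n-1}}D.\]
Let $\DD_Y$ be the set of Dyck paths of size $n$ that never rise above $B_Y$.}
\end{defn}

Recording the number $\mu_i$ of $U$'s before the $i$-th $D$ identifies $\DD_Y$ with the set of integer sequences $\mu$ such that
\begin{equation}\label{mu}
\mu_1\leq\mu_2\leq\cdots\leq\mu_n\quad\text{and}\quad i\leq\mu_i\leq\lambda_i\ \text{ for all }i.
\end{equation}
We shall prove that
\begin{equation}\label{chain}
|S_Y(213)|\ \leq\ |\DD_Y|\ =\ |S_Y(123)|\ \leq\ |S_Y(312)|.
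\end{equation}

With a little more work, our maps also give Stankova's description of the strict cases. Say that $Y$ has an {\it $i$-critical point} at row $r<n$ if $\lambda_r<\lambda_{r+1}$ and $\lambda_r-r=i$. This is a valley of $B_Y$ at height $i$.

\begin{thm}\label{strict}
The first inequality of Theorem~\ref{main} is strict exactly when $Y$ has an $i$-critical point with $i\geq2$. The second is strict exactly when $Y$ has an $i$-critical point with $i\geq3$.
\end{thm}

Several ideas below come from earlier work.
\begin{itemize}
\item The equality in (\ref{chain}) is known from the work of Chen, Deng, Du, Stanley and Yan \cite{CDDSY}; see also Jel\'{\i}nek \cite{Je} and Bloom--Elizalde \cite{BE}. For square diagrams, the Robinson--Schensted correspondence is known to match descents with peaks of Dyck paths \cite{AR,BBES}. Our point is that a statement of this kind can be proved for all diagrams by a direct induction.
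\item Fixing the left-to-right maxima and applying $(312)\to(321)$ moves is Stankova's idea, and Section~\ref{s312} is a condensed form of her argument. It is combined with a standard encoding of $(321)$-avoiding permutations by Dyck paths (cf.\ \cite{Kr1}).
\item Bloom and Saracino \cite{BS} encode $(213)$-avoiding transversals by the lengths of longest monotone subsequences along the border. We use a different statistic, whose values form an element of $\DD_Y$ with no further work.
\end{itemize}
The diagrams in \cite{BE,BS} are drawn upside down, so that our three patterns appear there as $231$, $321$ and $132$. To our knowledge, the induction in Section~\ref{s123} and the injection in Section~\ref{s213} are new.

The paper is organized as follows. Section~\ref{red} describes the removal of the bottom row. Sections~\ref{s123}--\ref{s213} treat one pattern each and complete the proof of Theorem~\ref{main}. Section~\ref{sstrict}, which is not needed for the Main Theorem, proves Theorem~\ref{strict}.

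\section{Reductions of Transversals and Paths}\label{red}

Throughout, $h=\lambda_1$ is the length of the bottom row of $Y$. For $n\geq2$, let $Y'$ be the proper diagram with rows $\lambda_2-1,\ldots,\lambda_n-1$. It results from deleting the bottom row of $Y$ and any one of the first $h$ columns. Its own bottom row has at least $h-1$ cells.

\subsection{Inserting a bottom dot}
For $T'\in S_{Y'}$ and $1\leq j\leq h$, let $\iota_j(T')$ be obtained by raising all entries of $T'$ by one and inserting the entry $1$ in position $j$. Every $T\in S_Y$ equals $\iota_j(T')$ for exactly one such pair $(T',j)$.

A subsequence of $T$ not containing $1$ lands in $Y$ exactly when its counterpart in $T'$ lands in $Y'$. A subsequence containing $1$ lands in $Y$ exactly when it lies in the first $h$ positions. This proves

\begin{lem}\label{redT}
$T=\iota_j(T')$ avoids $\tau$ if and only if $T'$ avoids $\tau$ and the entry $1$ belongs to no $\tau$-subsequence of $(t_1,\ldots,t_h)$.
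\end{lem}

\subsection{Inserting a peak}
A path has a {\it peak at $k$} if its steps $k$ and $k+1$ are $UD$. For a word $P'$ in $U$ and $D$, let $\iota_j(P')$ be obtained by inserting $UD$ so that it occupies positions $j$ and $j+1$.

\begin{lem}\label{redP}
For $1\leq j\leq h$, we have $\iota_j(P')\in\DD_Y$ if and only if $P'\in\DD_{Y'}$.
\end{lem}

\noindent{\sc Proof:} Clearly $P=\iota_j(P')$ is a Dyck path if and only if $P'$ is. We have $B_Y=U^hDV$ and $B_{Y'}=U^{h-1}V$ for the same word $V$, and no path can rise above these initial runs of $U$'s. For $k\geq h+1$, the heights of $P$ and $B_Y$ after $k$ steps equal those of $P'$ and $B_{Y'}$ after $k-2$ steps. \qed

\section{Proof of the Equality $|S_Y(123)|=|\DD_Y|$}\label{s123}

As usual, $T$ has an {\it ascent at $k$} if $t_k<t_{k+1}$.

\begin{prop}\label{p123}
There is a bijection $\phi_Y:S_Y(123)\to\DD_Y$ such that, for $1\leq k<h$, $T$ has an ascent at $k$ if and only if $\phi_Y(T)$ has a peak at $k$.
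\end{prop}

\noindent{\sc Proof:} We induct on $n$. For $n=1$, send $(1)$ to $UD$. Let $n\geq2$.

By Lemma~\ref{redT}, $\iota_j(T')$ avoids $(123)$ exactly when $T'$ does and the entries of $T'$ in positions $j,\ldots,h-1$ decrease. So each element of $S_Y(123)$ is uniquely of the form $\iota_j(T')$ with $T'\in S_{Y'}(123)$ and $1\leq j\leq h$, subject to the single condition
\begin{equation}\label{condT}
T'\text{ has no ascent at any $k$ with }j\leq k\leq h-2.
\end{equation}

A path in $\DD_Y$ starts with $U$ and has a $D$ among its first $h+1$ steps. Hence it has a peak at some $j\leq h$. Delete the {\it last} such peak. The peaks of $\iota_j(P')$ after position $j$ are the peaks of $P'$ at positions $k\geq j$, moved to $k+2$. So by Lemma~\ref{redP}, each element of $\DD_Y$ is uniquely of the form $\iota_j(P')$ with $P'\in\DD_{Y'}$ and $1\leq j\leq h$, subject to the single condition
\begin{equation}\label{condP}
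P'\text{ has no peak at any $k$ with }j\leq k\leq h-2.
\end{equation}

The bottom row of $Y'$ has at least $h-1$ cells, so by induction $\phi_{Y'}$ matches ascents with peaks at all $k\leq h-2$. In particular it matches (\ref{condT}) with (\ref{condP}), and
\[\phi_Y\big(\iota_j(T')\big)=\iota_j\big(\phi_{Y'}(T')\big)\]
defines a bijection. It remains to compare the two sides at each $k<h$. For $k\leq j-2$, ascents and peaks are inherited from $T'$ and $\phi_{Y'}(T')$. At $k=j-1$ there is neither an ascent nor a peak, and at $k=j$ there are both. For $j<k<h$ there is neither, by (\ref{condT}) and (\ref{condP}). \qed

\begin{ex}{\rm
Let $\lambda=(4,5,5,5,5)$ and $T=(41325)\in S_Y(123)$. We build $T$ by inserting bottom dots, and its path by inserting peaks in the same positions:
\[\begin{array}{ccccc}
1&\mathbf{1}2&2\mathbf{1}3&32\mathbf{1}4&4\mathbf{1}325\\
UD&\underline{UD}UD&U\underline{UD}DUD&UU\underline{UD}DDUD&U\underline{UD}UUDDDUD.
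\end{array}\]}
\end{ex}

\section{Proof of the Inequality $|S_Y(312)|\geq|\DD_Y|$}\label{s312}

An entry of $T$ is a {\it left-to-right maximum} if it exceeds all earlier entries. Call two transversals of $Y$ {\it equivalent} if they have the same left-to-right maxima in the same positions.

\subsection{From paths to equivalence classes}
Given $\mu$ as in (\ref{mu}), set $\mu_0=0$ and fill the rows of $Y$ from the bottom up. Put the dot of row $i$ in column $\mu_i$ if $\mu_i>\mu_{i-1}$, and in the leftmost empty column otherwise. In the second case the column used is at most $i\leq\mu_i$. Hence, once row $i$ is filled, the rightmost occupied column is $\mu_i\leq\lambda_i$. The result is therefore a transversal $R_\mu\in S_Y$, and it determines $\mu$.

\begin{lem}\label{classes}
The transversals $R_\mu$, $\mu\in\DD_Y$, are pairwise inequivalent.
\end{lem}

\noindent{\sc Proof:} The dots placed by either one of the two rules form an increasing subsequence, so $R_\mu$ has no decreasing subsequence of length $3$. Each entry that is not a left-to-right maximum is preceded by a larger one, so these entries must appear in increasing order. Thus the class of $R_\mu$ determines $R_\mu$, and with it $\mu$. \qed

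\subsection{From equivalence classes to $S_Y(312)$}

\begin{prop}\label{p312}
Every equivalence class meets $S_Y(312)$. Consequently, $|S_Y(312)|\geq|\DD_Y|$.
\end{prop}

\noindent{\sc Proof:} Let $T$ be the lexicographically largest member of the class, and suppose that a $(312)$-subsequence $(t_a,t_b,t_c)$ lands in $Y$. Exchange $t_b$ and $t_c$. Because the subsequence lands, both new dots lie in $Y$. Because $t_a$ precedes and exceeds both entries, the left-to-right maxima do not change. We obtain a larger member of the class, a contradiction. The inequality now follows from Lemma~\ref{classes}. \qed

\section{Proof of the Inequality $|S_Y(213)|\leq|\DD_Y|$}\label{s213}

\subsection{Counting left-to-right minima}
Let $m(T)$ be the number of {\it left-to-right minima} of $T$, that is, of entries smaller than all earlier entries. For $T=\iota_j(T')$ we have
\begin{equation}\label{mrec}
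m(T)=1+\#\{\text{left-to-right minima of $T'$ in positions}<j\}.
\end{equation}
In particular, $1\leq m(T)\leq h$ and $m(T)\leq m(T')+1$.

Apply $m$ to the successive reductions of $T$, and call
\[(m_1,\ldots,m_n)=\big(m(T),m(T'),m(T''),\ldots\big)\]
the {\it code} of $T$. After $i-1$ reductions the bottom row has $\lambda_i-i+1$ cells, so
\begin{equation}\label{code}
1\leq m_i\leq\lambda_i-i+1\quad(i\leq n),\qquad m_i\leq m_{i+1}+1\quad(i<n).
\end{equation}
Under the substitution $\mu_i=m_i+i-1$, this is precisely (\ref{mu}). Hence (\ref{code}) has $|\DD_Y|$ solutions.

\begin{prop}\label{p213}
A transversal $T\in S_Y(213)$ is determined by its code. Consequently, $|S_Y(213)|\leq|\DD_Y|$.
\end{prop}

\noindent{\sc Proof:} The case $n=1$ is trivial. For $n\geq2$, the code determines $T'\in S_{Y'}(213)$ by induction, and we need only locate the entry $1$. Suppose that $m(\iota_j(T'))=m(\iota_k(T'))$ with $j<k\leq h$. By (\ref{mrec}), $t'_j$ is not a left-to-right minimum of $T'$, so $t'_a<t'_j$ for some $a<j$. Then positions $a$, $j$ and $j+1\leq h$ of $\iota_j(T')$ carry a $(213)$-subsequence that lands in $Y$. Thus only the largest position giving the value $m_1$ can produce a $(213)$-avoiding transversal. \qed

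\subsection{Conclusions}
Propositions~\ref{p123}, \ref{p312} and \ref{p213} together give (\ref{chain}). This completes the proof of Theorem~\ref{main}. \qed

\section{Strict Inequalities}\label{sstrict}

The critical points of $Y'$ are those of $Y$ at rows $r\geq2$, with the same indices. This allows us to keep arguing by induction on the size.

\subsection{Strict inequality $|S_Y(312)|>|S_Y(123)|$}

\begin{lem}\label{allclasses}
There are exactly $|\DD_Y|$ equivalence classes in $S_Y$.
\end{lem}

\noindent{\sc Proof:} Let $T$ be the lexicographically smallest member of a class. It has no decreasing subsequence of length $3$. Indeed, such a subsequence always lands in $Y$, and exchanging its last two entries would give a smaller member of the class.

Let $\mu_i$ be the rightmost column used by rows $1,\ldots,i$ of $T$. Then $\mu$ satisfies (\ref{mu}). If $\mu_i>\mu_{i-1}$, the dot of row $i$ is in column $\mu_i$. Otherwise it has a lower dot to its right, and hence no higher dot to its left. So it occupies the leftmost column not used by lower rows. Therefore $T=R_\mu$, and Lemma~\ref{classes} finishes the proof. \qed

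\begin{prop}\label{strict312}
$|S_Y(312)|>|\DD_Y|$ if and only if $Y$ has an $i$-critical point with $i\geq3$.
\end{prop}

\noindent{\sc Proof:} By Lemma~\ref{allclasses} and Proposition~\ref{p312}, the inequality is strict exactly when two distinct elements of $S_Y(312)$ are equivalent.

Suppose that $Y$ has an $i$-critical point at row $r$ with $i\geq3$, and put $s=i+2$. The rows and columns $r,\ldots,r+s-1$ cut out an $s\times s$ square without its bottom right cell. Fill it with one of the following two transversals, taken from \cite{St}:
\[(3,4,\ldots,s-2,\,1,\,s,\,s-1,\,2),\qquad(3,4,\ldots,s-2,\,2,\,s,\,1,\,s-1).\]
In every other row of $Y$, place the dot on the diagonal. The two results are equivalent. In each, any $(312)$-subsequence lies in the square and uses both its bottom row and its last column, so it does not land in $Y$.

Conversely, let $T\neq W$ be equivalent elements of $S_Y(312)$. If their $1$'s are in the same position, then $T'$ and $W'$ are distinct and equivalent, and induction applies. So assume $t_a=w_b=1$ with $a<b\leq h$. Then $a>1$, since equivalent transversals have the same first entry. Let
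\[x=\max(t_1,\ldots,t_{a-1})=\max(w_1,\ldots,w_{a-1}).\]
As $T$ avoids $(312)$, all of $t_{a+1},\ldots,t_h$ exceed $x$. In particular $t_{a+1}$ is a left-to-right maximum. Since $w_b$ is not one, $b\neq a+1$. Similarly, $t_a$ is not a left-to-right maximum, so neither is $w_a$, and $w_a<x$.

Thus in the first $h$ positions $W$ has at least $a+1$ entries $\leq x$, while $T$ has only $a$. So $T$ has an entry $v\leq x$ in a position beyond $h$. If $r$ is the number of rows of length $h$, then $r<v\leq x$. The first $h$ positions of $T$ therefore contain $1,\ldots,r$ as well as the three larger entries $x$, $t_{a+1}$ and $t_b$. Hence the critical point at row $r$ has index $h-r\geq3$. \qed

\subsection{Strict inequality $|S_Y(213)|<|S_Y(123)|$}

\begin{prop}\label{strict213}
$|S_Y(213)|<|\DD_Y|$ if and only if $Y$ has an $i$-critical point with $i\geq2$.
\end{prop}

\noindent{\sc Proof:} By Proposition~\ref{p213}, equality holds exactly when every solution of (\ref{code}) is the code of some $T\in S_Y(213)$.

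Suppose that $Y$ has an $i$-critical point at row $r$ with $i\geq2$. Take $m_r=3$, $m_{r+1}=2$, and all other terms equal to $1$. This solves (\ref{code}). Assume that it is the code of some $T\in S_Y(213)$. After $r-1$ reductions we may take $r=1$. Then $T''$ is increasing, and the entry $1$ of $T'$ is not in the first position. Since $T'$ avoids $(213)$, this entry must be in the last cell of the bottom row of $Y'$, which is in position $\lambda_2-1\geq h$. So the first $h-1$ entries of $T'$ increase, and (\ref{mrec}) gives $m_1\leq2$, a contradiction.

Now suppose that all critical points have index at most $1$, and let $(m_1,\ldots,m_n)$ solve (\ref{code}), with $n\geq2$. By induction, some $T'\in S_{Y'}(213)$ has code $(m_2,\ldots,m_n)$. We claim that $T'$ has at least $m_1-1$ left-to-right minima in its first $h-1$ positions. If $\lambda_2=h$, all $m_2\geq m_1-1$ of them lie there. If $\lambda_2>h$, then row $1$ has an $(h-1)$-critical point. So $m_1\leq h\leq2$, and the claim holds because $t'_1$ is a left-to-right minimum.

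By (\ref{mrec}), some $j\leq h$ satisfies $m(\iota_j(T'))=m_1$. Take the largest such $j$ and put $T=\iota_j(T')$. Suppose that $(t_1,\ldots,t_h)$ has a $(213)$-subsequence $(x,1,y)$. Then $j<h$, so $t'_j$ is a left-to-right minimum of $T'$ by the maximality of $j$. Hence $t_{j+1}<x<y$, and $(x,t_{j+1},y)$ yields a $(213)$-subsequence of $T'$ that lands in $Y'$. This is impossible, so $T\in S_Y(213)$ by Lemma~\ref{redT}. \qed

\medskip
Since $|\DD_Y|=|S_Y(123)|$, Propositions~\ref{strict312} and \ref{strict213} prove Theorem~\ref{strict}. \qed

\end{document}
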